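# The May filtration is a coproduct: a short proof of the THH–May spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini-Knoll and Salch constructed a spectral sequence that computes the higher topological Hochschild homology of a filtered commutative monoid from that of its associated graded. The key step is their "fundamental theorem of the May filtration". It is now usually deduced from the theorem that the associated graded functor is strong symmetric monoidal. We show that this input is unnecessary: the fundamental theorem follows from two universal properties and the Yoneda lemma. We also prove cofibrancy, strong convergence and the Leibniz rule. As a supplement, we give an explicit formula for a strictly commutative Whitehead tower.

## 1. The theorem and its history

### 1.1. Setting

Let $\mathcal C$ be a stable symmetric monoidal model category with product $\wedge$ and cofibrant unit $\mathbf 1$. As in [1], it has a geometric realization that preserves colimits and is compatible with $\wedge$, so products on simplicial objects pass to their realizations. We assume:

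> **(R)** On degreewise cofibrant simplicial objects, realization computes the homotopy colimit and takes degreewise cofibrations to cofibrations.

These hypotheses follow from the running assumptions of [1, §2]. There, cofibrant commutative monoids are cofibrant in $\mathcal C$, and $\mathbf 1$ is the initial commutative monoid.

It is also assumed there that a degreewise cofibration between degreewise cofibrant objects is a Reedy cofibration, provided the degeneracies lie in a certain class. That class contains the cofibrations, and it contains $f$ whenever it contains $gf$. Since $d_is_i=\mathrm{id}$, the proviso always holds. Condition (R) is then the standard behaviour of realization on Reedy cofibrant objects [8, Ch. 18].

**Towers and rings.** A *tower* is a sequence $\cdots\to Y_1\to Y_0$ of arbitrary maps, called transition maps. It is *cofibrant* if its objects are cofibrant and its maps are cofibrations. Write $\operatorname{gr}_nY=Y_n/Y_{n+1}$ for the cokernel.

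"Ring" means commutative monoid. A *graded ring* is a family $(B_n)_{n\ge0}$ with a unit $\mathbf 1\to B_0$ and associative, commutative, unital products $B_i\wedge B_j\to B_{i+j}$. A *filtered ring* is a tower with such a structure, whose products commute with the transition maps. These form categories $\mathrm{Gr}$ and $\mathrm{Fil}$. No cofibrancy is imposed in either category.

For a filtered ring $I$, the *associated graded* $\operatorname{gr}I$ has the unique graded ring structure for which the projections $I_n\to\operatorname{gr}_nI$ preserve unit and products. The products descend because $\wedge$ preserves cokernels in each variable, and because multiplication carries $I_{i+1}\wedge I_j$ and $I_i\wedge I_{j+1}$ to $I_{i+j+1}$.

**The May filtration.** For a finite set $S$ and $x\in\mathbb N^S$, put
$$|x|=\sum_s x(s),\qquad I_x=\bigwedge_s I_{x(s)},\qquad M^S_n=\operatorname*{colim}_{|x|\ge n}I_x .$$
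The colimit is over the transition maps $I_y\to I_x$ for $y\ge x$. The factorwise products $I_x\wedge I_y\to I_{x+y}$ make $M^S$ a filtered ring. A function $g:S\to T$ induces $M^S\to M^T$ by multiplying the factors in each fibre of $g$. An empty fibre contributes the unit.

Let $X$ be a simplicial finite set. For a ring $A$, put $X\otimes A=|[q]\mapsto A^{\wedge X_q}|$. In particular $S^1\otimes A=THH(A)$. For a graded ring $B$, the ring $B^{\wedge S}$ has weight $n$ part $\bigvee_{|x|=n}B_x$, so $X\otimes B$ is graded. The *May filtration* is the filtered ring
$$F_n=\bigl|[q]\mapsto M_n^{X_q}\bigr| .$$
Since $M_0^S=I_0^{\wedge S}$, we have $F_0=X\otimes I_0$.

**Homology theories.** Let $h_*$ be an additive homology theory on $\mathrm{Ho}(\mathcal C)$. An object $Y$ is *$n$-connective* if $h_mY=0$ for $m<n$. A tower is *connective* if its $n$th term is $n$-connective for every $n$.

Following [1], the theory $h$ is *connective* if $\mathbf 1$ is $0$-connective and the derived smash product of an $a$-connective and a $b$-connective object is $(a+b)$-connective, for $a,b\ge0$.

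A *product* on $h$ is a natural pairing $h_aY\otimes h_bZ\to h_{a+b}(Y\wedge Z)$ that commutes with connecting homomorphisms in each variable, with the sign $(-1)^a$ in the second.

### 1.2. Statement

**Theorem 1.** *Let $I$ be a filtered ring and $X$ a simplicial finite set.*

**(a)** *There is a natural isomorphism of graded rings*
$$\operatorname{gr}F\cong X\otimes\operatorname{gr}I .$$

**(b)** *If the tower $I$ is cofibrant, so is $F$. If in addition $h$ and $I$ are connective, so is $F$.*

**(c)** *If the tower $I$ is cofibrant, there is a spectral sequence*
$$E^1_{s,t}=h_s\bigl((X\otimes\operatorname{gr}I)_t\bigr),\qquad d^r:E^r_{s,t}\to E^r_{s-1,t+r}.$$
*If $h$ and $I$ are connective, it converges strongly to $h_s(X\otimes I_0)$. For any product on $h$, the differentials satisfy the graded Leibniz rule.*

This contains the fundamental theorem [1, Theorem 3.3.10] and the spectral sequence theorem [1, Theorem 3.4.8]. A product on $h$ is implicit in the Leibniz rule stated there. We do not need the further hypotheses of [1] that $I_0$ be cofibrant as a ring, that $\mathbf 1\to I_0/I_1$ be a "level-wise cofibration", that $I$ be Hausdorff, or that $h$ be representable.

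### 1.3. Previous proofs

The theorem is due to Angelini-Knoll and Salch, following work of Brun [4] on filtered discrete rings. Their proof of (a) computes $M^S_n/M^S_{n+1}$ using a Kan extension, a cofinality lemma and an induction over punctured cubes. It then checks naturality in $S$ [1, §3.3].

The shortest proof previously known to me uses the theorem that $\operatorname{gr}$ preserves colimits and is strong symmetric monoidal for Day convolution. For that theorem see Lurie [11, Proposition 3.2.1] and Gwilliam–Pavlov [7]. Keenan [9] develops the May filtration in this way, and Angelini-Knoll–Bayındır [2] use the same argument in 2026.

That deduction is short because the monoidality theorem contains the computation of the filtration quotients of a smash product. To prove it, one sets up the monoidal category of towers. One then reduces to generators, or identifies towers with graded $\mathbf 1[t]$-modules and $\operatorname{gr}$ with a base change.

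### 1.4. What is new

Our proof of (a) removes that computation. It rests on two observations:

1. A graded ring is a filtered ring with zero transition maps, and $\operatorname{gr}I$ is the universal such ring under $I$.
2. $M^S$ is the coproduct of $S$ copies of $I$.

The adjunction in (1) is known. See [13, §3.2] for underlying objects, and compare [7, Proposition 6.14], where the statement for algebras is derived from strong monoidality. Observation (2) is the familiar description of coproducts of commutative rings. Our point is that both can be read directly from the definitions, and that together they prove (a).

The argument uses no monoidality theorem, monoidal structure on towers, generators or homotopy theory. Compatibility with products, faces and degeneracies comes with the Yoneda lemma.

Section 2 is the whole proof of (a). Sections 3 and 4 prove (b) and (c) by standard methods, using only the binary pushout-product axiom and long exact sequences. Section 5 is not needed for Theorem 1. It gives a construction of the main example that is, to my knowledge, new. No result of [1] is used.

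## 2. Proof of (a)

Regard a graded ring $B$ as a filtered ring whose transition maps are zero.

**Lemma 2.** *There is a natural bijection $\mathrm{Fil}(I,B)\cong\mathrm{Gr}(\operatorname{gr}I,B)$.*

*Proof.* A map of towers $I\to B$ is a family of maps $I_n\to B_n$ that vanish on $I_{n+1}$. This is the same as a family $\operatorname{gr}_nI\to B_n$. One family preserves unit and products exactly when the other does, because
$$I_i\wedge I_j\to\operatorname{gr}_iI\wedge\operatorname{gr}_jI$$
is a composite of two cokernel maps, hence an epimorphism. ∎

**Lemma 3.** *Naturally in $S$, the ring $M^S$ is the coproduct of $S$ copies of $I$ in $\mathrm{Fil}$, and $B^{\wedge S}$ is the coproduct of $S$ copies of $B$ in $\mathrm{Gr}$.*

*Proof.* By the definition of $M^S$, a map of towers $\phi:M^S\to J$ is a family $\phi_x:I_x\to J_{|x|}$ commuting with transition maps. Let $u_s:I\to M^S$ be the ring map that inserts units in all factors other than $s$. The canonical map $I_x\to M^S_{|x|}$ is the product of the maps $u_s$.

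Given ring maps $f_s:I\to J$, a ring map $\phi$ with $\phi u_s=f_s$ for all $s$ must therefore be given by
$$\phi_x:\ \bigwedge_s I_{x(s)}\xrightarrow{\ \bigwedge f_s\ }\bigwedge_sJ_{x(s)}\xrightarrow{\ \text{multiply}\ }J_{|x|}. \tag{1}$$
Conversely, (1) commutes with transition maps because the $f_s$ and the products of $J$ do. It preserves unit and products because the $f_s$ do and $J$ is associative and commutative. The unit axiom gives $\phi u_s=f_s$. So $M^S$ is the coproduct.

For $g:S\to T$ and $f_s=u_{g(s)}$, formula (1) multiplies the factors in each fibre of $g$. This proves naturality in $S$. The graded statement has the same proof with the transition maps omitted. ∎

For every graded ring $B$, the two lemmas give
$$\mathrm{Gr}(\operatorname{gr}M^S,B)\cong\mathrm{Fil}(M^S,B)\cong\mathrm{Fil}(I,B)^S\cong\mathrm{Gr}(\operatorname{gr}I,B)^S\cong\mathrm{Gr}\bigl((\operatorname{gr}I)^{\wedge S},B\bigr).$$
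By the Yoneda lemma, $\operatorname{gr}M^S\cong(\operatorname{gr}I)^{\wedge S}$ as graded rings, naturally in $S$ and $I$. Taking $S=X_q$ gives an isomorphism of simplicial graded rings.

Realization preserves cokernels, so $\operatorname{gr}F\cong|\operatorname{gr}M^{X_\bullet}|$. This identification respects the ring structures, since the projection from $F$ to either side does. Hence $\operatorname{gr}F\cong X\otimes\operatorname{gr}I$. ∎

## 3. Proof of (b)

For towers $Y$ and $Z$, put $(Y*Z)_n=\operatorname{colim}_{i+j\ge n}Y_i\wedge Z_j$.

**Lemma 4.** *If $Y$ and $Z$ are cofibrant, so is $Y*Z$. If in addition $h$, $Y$ and $Z$ are connective, so is $Y*Z$.*

*Proof.* To extend a cocone from the region $i+j\ge n+1$ to the region $i+j\ge n$, one chooses a map out of $Y_i\wedge Z_j$ for each $i+j=n$. The only condition is that this map agree with the given cocone on $Y_{i+1}\wedge Z_j$ and on $Y_i\wedge Z_{j+1}$. Thus $(Y*Z)_{n+1}\to(Y*Z)_n$ is a pushout of the wedge of pushout products
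$$\bigvee_{i+j=n}(Y_{i+1}\to Y_i)\mathbin{\square}(Z_{j+1}\to Z_j).$$
It is a cofibration by the pushout-product axiom.

Next, $(Y*Z)_n$ is the colimit of the finite staircase
$$Y_0\wedge Z_n\leftarrow Y_1\wedge Z_n\to Y_1\wedge Z_{n-1}\leftarrow Y_2\wedge Z_{n-1}\to\cdots\to Y_n\wedge Z_0$$
(compare [9, §2.1]). Indeed, for $i+j\ge n$, the staircase indices $(a,b)\le(i,j)$ form a nonempty connected segment, so the staircase is a final subdiagram.

All its arrows are cofibrations between cofibrant objects. Its colimit is therefore cofibrant and is an iterated homotopy pushout. Under the connectivity hypotheses every term is $n$-connective. By Mayer–Vietoris, so is the colimit. ∎

Since $\wedge$ preserves colimits, a map out of $(M^S*I)_n$ is a compatible family of maps out of $I_x\wedge I_j$, indexed by the triples $(i,x,j)$ with $|x|\ge i$ and $i+j\ge n$. Compatibility makes the family independent of $i$, so we may take $i=|x|$. Hence
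$$M^S*I\cong M^{S\sqcup\{\mathrm{pt}\}}.$$
Start from $M^\emptyset=(\cdots\to0\to\mathbf 1)$. By Lemma 4 and induction, every $M^S$ is cofibrant, and it is connective when $h$ and $I$ are.

Applying (R) to $0\to M_n^{X_\bullet}$ and to $M_{n+1}^{X_\bullet}\to M_n^{X_\bullet}$ shows that $F$ is cofibrant. Also by (R), $F_n$ is the homotopy colimit of the objects $M_n^{X_q}$. The $n$-connective objects are closed under wedges and homotopy pushouts, hence under all homotopy colimits. This proves (b). ∎

## 4. Proof of (c)

By (b), the sequences $F_{t+1}\to F_t\to\operatorname{gr}_tF$ are homotopy cofibre sequences. Applying $h$ gives an exact couple, and (a) identifies its $E^1$-page.

As for any such tower, $E^r=Z^r/B^r$, where the following are subgroups of $h_s(\operatorname{gr}_tF)$:

- $Z^r_{s,t}$ is the image of $h_s(F_t/F_{t+r})$.
- $B^r_{s,t}$ is the image of $\ker\bigl(h_sF_t\to h_sF_{\max(t-r+1,0)}\bigr)$.

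The differential sends the class of $y\in h_s(F_t/F_{t+r})$ to the class of $\partial y\in h_{s-1}F_{t+r}$. It has the stated bidegree.

**Convergence.** Suppose $h$ and $I$ are connective. Fix $s$, and let $\Phi_t$ be the image of $h_sF_t$ in $h_sF_0$. By (b), $\Phi_t=0$ for $t>s$.

For $r>\max(s,t)$ we have $h_{s-1}F_{t+r}=0$. So $Z^r_{s,t}$ is the image of $h_sF_t$, and $B^r_{s,t}$ is the image of $\ker(h_sF_t\to h_sF_0)$. Hence $E^r_{s,t}\cong\Phi_t/\Phi_{t+1}$. The pages thus stabilize in each bidegree to the quotients of a finite filtration of $h_s(X\otimes I_0)$. This proves strong convergence.

**Leibniz rule.** We give the classical argument for a pairing of towers (compare [5]). Fix $r\ge1$, put $G_i=F_i/F_{i+r}$, and take $y\in h_aG_i$ and $z\in h_bG_j$. The pushout-product axiom gives a cofibre sequence
$$(F_{i+r}\wedge G_j)\vee(G_i\wedge F_{j+r})\longrightarrow\frac{F_i\wedge F_j}{F_{i+r}\wedge F_{j+r}}\longrightarrow G_i\wedge G_j. \tag{2}$$
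Collapsing the second wedge summand gives the defining sequence of $G_i$ smashed with $G_j$. Collapsing the first gives $G_i$ smashed with the defining sequence of $G_j$. The connecting homomorphism of (2) therefore satisfies
$$\partial(y\times z)=\bigl(\partial y\times z,\ (-1)^a\,y\times\partial z\bigr).$$
Since $2r\ge r+1$, the product of $F$ maps (2) to the cofibre sequence
$$\operatorname{gr}_{i+j+r}F\to F_{i+j}/F_{i+j+r+1}\to G_{i+j}.$$
Suppose the product on $E^1$ descends to $E^r$, as it does for $r=1$. Naturality of $\partial$ then gives
$$d^r([y][z])=d^r[y]\cdot[z]+(-1)^a[y]\cdot d^r[z].$$
So the product descends to $E^{r+1}$. Induction on $r$ completes the proof of Theorem 1. ∎

## 5. Supplement: a formula for the Whitehead tower

We now work with symmetric spectra of simplicial sets, in the flat stable model structure. We use the following standard facts [14, 15].

- The free spectrum $\mathbb S\otimes A$ on any symmetric sequence $A$ is flat, that is, cofibrant.
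- A map is a flat cofibration exactly when its pushout product with $\bar{\mathbb S}\to\mathbb S$ is injective. Here $\bar{\mathbb S}$ is the sphere spectrum with level $0$ replaced by a point.
- Every commutative ring spectrum is equivalent to a flat one that is a positive $\Omega$-spectrum, with Kan complexes in levels $k\ge1$.

Realization is the levelwise diagonal, so it computes homotopy colimits. It commutes with the pushout product above and preserves injections. Thus (R) holds and Theorem 1 applies. This also covers the positive flat cofibrations used in [1], since they are flat cofibrations.

**Theorem 5.** *Let $R$ be a commutative ring spectrum that is a positive $\Omega$-spectrum. There is a filtered ring $J$, cofibrant as a tower, with a ring map $J_0\to R$ such that each $J_n\to R$ is an $n$-connective cover for $\pi_*$.*

This replaces [1, Theorem 4.2.1] in the applications. We do not arrange the extra cofibrancy conditions imposed there, since Theorem 1 does not need them.

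Earlier constructions use obstruction theory [1], cell attachments [3] or an $\infty$-categorical colocalization [9]. Ours modifies Eilenberg's subcomplex. I know the device of using $k$ simplicial directions in level $k$ from Laures–McClure [10].

*Proof.* A *prism* is a finite product of standard simplices. Its *faces* are the products of nonempty faces of the factors. Call a map from a union of faces to a pointed simplicial set *$m$-trivial* if it sends all faces of dimension less than $m$ to the base point.

**Step 1: the formula.** Define the $q$-simplices of level $k$ of $W_n$ by
$$W_n(k)_q=\{(n+k)\text{-trivial maps }(\Delta^q)^k\to R(k)\}.$$
Simplicial operators do not raise the dimensions of faces, so this is a pointed simplicial set. The group $\Sigma_k$ acts by conjugation, and $W_{n+1}\subseteq W_n$.

Define the product of $f\in W_i(k)_q$ and $g\in W_j(l)_q$ to be the composite
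$$(\Delta^q)^k\times(\Delta^q)^l\xrightarrow{\,f\wedge g\,}R(k)\wedge R(l)\to R(k+l).$$
If a face $A\times B$ has dimension less than $i+k+j+l$, then $\dim A<i+k$ or $\dim B<j+l$. So the product lies in $W_{i+j}(k+l)$. Equivariance, associativity and commutativity are inherited from $R$.

A $q$-simplex $a_1\wedge\dots\wedge a_k$ of $S^k=(S^1)^{\wedge k}$ gives a map $(\Delta^q)^k\to S^k\to R(k)$. This map is $k$-trivial, because a face of dimension less than $k$ has a vertex as one of its factors. We obtain a map $\mathbb S\to W_0$ of monoids in symmetric sequences.

Hence $W$ is a filtered ring in symmetric spectra. Restriction to the diagonal $\Delta^q\to(\Delta^q)^k$ defines a ring map $W_0\to R$.

**Step 2: the homotopy type.** Fix $k\ge1$, and put $K=R(k)$ and $m=n+k$. For a prism $P$, let $K(P)$ be the simplicial set whose $q$-simplices are the $m$-trivial maps $P\times\Delta^q\to K$. Then $K(\mathrm{pt})\subseteq K$ is Eilenberg's subcomplex. Its homotopy groups vanish below degree $m$ and agree with those of $K$ from degree $m$ on [12, §8].

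We claim that, for every prism $Q$, the restriction $K(\Delta^p\times Q)\to K(\{0\}\times Q)$ is a trivial fibration. We must extend an $m$-trivial map from
$$(\{0\}\times Q\times\Delta^q)\cup(\Delta^p\times Q\times\partial\Delta^q)$$
to an $m$-trivial map on $\Delta^p\times Q\times\Delta^q$. The missing faces come in pairs
$$C'=A\times B\times\Delta^q\ \subset\ C=(A\cup\{0\})\times B\times\Delta^q,$$
where $A$ is a face of $\Delta^p$ not containing $0$, and $B$ is a face of $Q$.

Treat the pairs in order of increasing dimension. On reaching $C$, the map is defined on exactly the faces of $C$ other than $C$ and $C'$. Their union includes into $C$ by the pushout product of a horn inclusion with a monomorphism, which is anodyne [6, §I.4]. There are two cases.

- If $\dim C>m$, choose any extension, using that $K$ is Kan. The two new faces have dimension at least $m$, so there is no condition on them.
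- If $\dim C\le m$, the old faces all go to the base point. Extend by the constant map.

This proves the claim. By induction on the number of factors, the projection $P\to\mathrm{pt}$ induces a weak equivalence $K(\mathrm{pt})\to K(P)$.

Now $W_n(k)$ is the diagonal of the bisimplicial set $K((\Delta^p)^{k-1})_q$. Diagonals preserve degreewise weak equivalences [6, §IV.1], so $K(\mathrm{pt})\to W_n(k)$ is a weak equivalence over $K$. Thus $W_n(k)\to R(k)$ is an $(n+k)$-connective cover for every $k\ge1$. It follows that $W_n$ is level equivalent to a positive $\Omega$-spectrum, and that $W_n\to R$ is an $n$-connective cover.

**Step 3: cofibrancy.** Let $U$ forget the transition maps and the $\mathbb S$-action. It takes filtered rings to graded rings in symmetric sequences. Its left adjoint is
$$(LB)_n=\bigvee_{j\ge n}\mathbb S\otimes B_j,$$
with products induced by those of $\mathbb S$ and $B$. Each $LB$ is a cofibrant tower, since its transition maps are inclusions of wedge summands with flat complements.

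Let $J=|(LU)^{\bullet+1}W|$ be the realized cotriple resolution. It is a filtered ring, and it is cofibrant as a tower by (R). After applying $U$, the augmented resolution has an extra degeneracy. Since $U$ commutes with realization, each $J_n\to W_n$ is a level equivalence. ∎

As in [1], write $H\pi_*R$ for the associated graded ring of the Whitehead tower, here $\operatorname{gr}J$. Its weight $n$ part is $\Sigma^nH\pi_nR$, and its homotopy ring is $\pi_*R$.

**Corollary 6.** *Let $R$ be a connective commutative ring spectrum, taken to be flat and a positive $\Omega$-spectrum. For every connective homology theory $h$, there is a strongly convergent spectral sequence*
$$h_*(X\otimes H\pi_*R)\Longrightarrow h_*(X\otimes R).$$
*In particular, the cardinality of $THH_s(R)$ is at most that of $THH_s(H\pi_*R)$.*

*Proof.* The map $J_0\to R$ is a stable equivalence of flat ring spectra. It therefore induces equivalences on smash powers and, by (R), on $X\otimes-$. Each $J_n$ is equivalent to a spectrum with cells only in dimensions at least $n$, so the tower $J$ is connective for $h$. Now apply Theorem 1.

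For $h=\pi_*$ and $X=S^1$, the group $THH_s(R)$ has a finite filtration whose quotients are subquotients of distinct weight summands of $THH_s(H\pi_*R)$. This gives the bound. ∎
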